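\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Rotating waves of every winding number]{Rotating waves of every winding number in the Theta model: uniqueness, multiplicity and bursts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count rotating waves, of arbitrary winding number $m\ge1$, on a ring of synaptically coupled Theta neurons. For oscillatory neurons and any even kernel, there is exactly one wave with equally spaced spikes at every coupling strength. In particular the wave with $m=1$ is unique. For asymmetric kernels uniqueness can fail. For excitable neurons we extend the known existence and nonexistence theorems to all $m$, and show that for $m\ge2$ a smoothly peaked kernel also carries a travelling burst of $m$ spikes at strong coupling. Finally, a sum of $n$ Gaussians can carry $2n$ waves with $m=1$, which disproves a conjecture of Katriel.
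\end{abstract}

\maketitle

\section{Introduction}

A Theta neuron \cite{ek} receiving an input $I(t)$ has a phase $\theta$ governed by
\begin{equation}\label{theta}
\dot\theta=1-\cos\theta+(1+\cos\theta)(\beta+I),
\end{equation}
and it fires when $\theta$ passes an odd multiple of $\pi$. It is excitable for $\beta<0$ and oscillatory for $\beta>0$. We group $\beta=0$ with the oscillatory case. On a ring, the neuron at $x$ receives
\begin{equation}\label{input}
I(x,t)=g\int_{-\pi}^{\pi}J(x-y)s(y,t)\,dy,
\end{equation}
where $g>0$ and the kernel $J$ is continuous, positive and $2\pi$-periodic. The synaptic variable obeys $s_t+s=(1-cs)\sum_l\delta(\theta-(2l+1)\pi)$ with $c\ge0$. We interpret this as in \cite{k1}: $s_t=-s$ between spikes, and at a spike
\begin{equation}\label{jump}
s^+=\kappa\left(s^-+\tfrac12\right),\qquad \kappa=e^{-c/2}.
\end{equation}

A \emph{rotating wave} of velocity $v$ and winding number $m$ is a solution $\theta=\phi(x+vt)$, $s=r(x+vt)$ with
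$$\phi(z+2\pi)=\phi(z)+2\pi m,\qquad r(z+2\pi)=r(z).$$
Waves are counted up to translation and addition of multiples of $2\pi$ to $\phi$. Each neuron fires $m$ times per revolution. We call the wave \emph{regular} if its spikes are equally spaced, as they always are when $m=1$.

On the line, fast and slow waves were found by Osan, Rubin and Ermentrout \cite{ore}. Katriel \cite{k1} treated the ring with $m=1$. He proved that oscillatory neurons carry at least one wave, while excitable neurons carry none for small $g$ and at least two for large $g$. In \cite{k2} he showed that $g$ is a function of the velocity, which gives a sharp existence threshold. Both papers leave $m>1$ open. In \cite{k1} he also asked whether the oscillatory wave is unique, and conjectured that for every $J$ there are precisely two excitable waves above threshold. Later studies of Theta rings such as \cite{lo,ol} concern mean-field equations, and the multiple-spike waves of \cite{adw,ocre} belong to integrate-and-fire models.

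Our main theorem covers every $m\ge1$ and settles both of Katriel's questions. `Gaussian' means a Gaussian wrapped around the circle. We call $J$ \emph{peaked} if it attains its maximum only on $2\pi\mathbb Z$ and, for some $\delta_0\in(0,\pi)$, it is $C^1$ on $[-\delta_0,\delta_0]$ with $xJ'(x)<0$ for $0<|x|\le\delta_0$.

\begin{theorem}\label{main}
Fix $c\ge0$ and a winding number $m\ge1$.

\noindent (I) In the oscillatory case $\beta\ge0$:

(i) A regular wave exists for every $g>0$. If $J$ is even, or if $\beta\ge3/2$, there is exactly one, and its velocity increases strictly from $2\sqrt\beta/m$ to $\infty$ as $g$ goes from $0$ to $\infty$.

(ii) For any $J$ and all sufficiently large $g$, there is exactly one rotating wave, with no assumption on the spacing of spikes.

(iii) For $m=1$, there are a shifted Gaussian $J$ and a $g>0$ for which at least three waves exist whenever $\beta\ge0$ is small enough.

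\noindent (II) In the excitable case $\beta<0$, with $\Omega=\Omega(c,\beta)>0$ defined in (\ref{omega}):

(i) For $g<\Omega/\max J$ there is no rotating wave.

(ii) There is $g_m\in[\Omega/\max J,\ \Omega/\min J]$ such that regular waves exist if and only if $g\ge g_m$. For $g>g_m$ there are at least two, with velocities tending to $\infty$ and to $0$ as $g\to\infty$.

(iii) Let $m\ge2$, let $J$ be peaked and let $\delta>0$. For all large $g$ there is a further wave, which is not regular. Its $m$ spikes lie in an arc shorter than $\delta$, and its velocity is of order $1/g$.

(iv) For $m=1$ and every $n$, some positive combination $J$ of $n$ centred Gaussians carries at least $2n$ waves for an open interval of $g$.
\end{theorem}

The kernels in (II)(iv) are even, analytic and decreasing with distance, so these natural restrictions do not rescue the conjecture. Periodic waves on the line are rotating waves for a periodized kernel \cite{k2}, and periodization preserves evenness. Hence, for even kernels and $g>0$, (I)(i) also shows that the oscillatory one-spike wave of \cite{k2} is unique at every wave number.

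Section \ref{pre} characterizes waves by Dirichlet eigenvalues. Section \ref{red} reduces regular waves to one equation, and section \ref{uni} compares it with uniform coupling. Section \ref{osc} proves (I); its main step is lemma \ref{long}. Section \ref{exc} constructs the bursts and the counterexample.

\section{Preliminaries}\label{pre}

Wherever $\phi$ is an odd multiple of $\pi$ we have $v\phi'=2$. So all these levels are crossed in the same direction, and each exactly once. Since $m\ge1$, this forces $v>0$ (see also \cite{k2}). Put $\lambda=1/v$, and list the crossing points in increasing order as $z_j$, with $z_0=0$ and $z_{j+m}=z_j+2\pi$. The gaps are $d_j=z_j-z_{j-1}$, and the interspike times are $\lambda d_j$.

Given $\lambda$ and the gaps, (\ref{jump}) determines a unique periodic $r$. Its values just after the spikes, and its jumps $\alpha_j$, are
\begin{equation}\label{rj}
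r(z_j^+)=\frac12\sum_{k\ge0}\kappa^{k+1}e^{-\lambda(z_j-z_{j-k})},\qquad
\alpha_j=\frac12-\frac{1-\kappa}2\sum_{k\ge0}\kappa^{k}e^{-\lambda(z_j-z_{j-k})}.
\end{equation}
The exponentials with $k\ge m$ are at most $e^{-2\pi\lambda}$, so
\begin{equation}\label{abound}
\tfrac12\kappa^m(1-e^{-2\pi\lambda})\le\alpha_j\le\tfrac12 .
\end{equation}
Since $r(y)=\sum_{z_j<y}\alpha_je^{-\lambda(y-z_j)}$, the input to the neuron at $x=0$ is $gR(t)$, where
\begin{equation}\label{R}
R(t)=\frac1\lambda\int_0^\infty e^{-x}H\Big(\frac{t-x}{\lambda}\Big)dx,\qquad
H(z)=\sum_{j=0}^{m-1}\alpha_jJ(z-z_j).
\end{equation}
Let $E_j$ be the largest Dirichlet eigenvalue of $d^2/dt^2+\beta+gR$ on $(\lambda z_{j-1},\lambda z_j)$.

\begin{lemma}\label{eig}
A number $\lambda>0$ and positive gaps with sum $2\pi$ belong to a rotating wave if and only if $E_1=\dots=E_m=0$. They determine the wave.
\end{lemma}

\begin{proof}
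The classical substitution $\tan(\theta/2)=-u'/u$ turns (\ref{theta}) into $u''+(\beta+gR)u=0$, and firing times into zeros of $u$. A nontrivial solution vanishing at $\lambda z_{j-1}$ has its next zero at $\lambda z_j$ exactly when $E_j=0$. If this holds for all $j$, the solution with $\theta(0)=\pi$ fires exactly at the prescribed times and gains $2\pi m$ over the period $2\pi\lambda$ of $R$. Then $\phi(z)=\theta(\lambda z)$ is the wave.
\end{proof}

\section{Reduction to a one-dimensional equation}\label{red}

A regular wave has a single interspike time $T=2\pi/(mv)$, and all its jumps equal
$$\alpha(T)=\frac{\kappa(1-e^{-T})}{2(1-\kappa e^{-T})}.$$
This function is nondecreasing, and $\frac\kappa2(1-e^{-T})\le\alpha(T)\le\frac\kappa2$. In analogy with the periodization in \cite{k2}, we fold the kernel into a function of period one:
$$K(y)=\frac{2\pi}m\sum_{j=0}^{m-1}J\Big(\frac{2\pi(y-j)}m\Big),\qquad
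k_T(t)=\frac1T\int_0^\infty e^{-x}K\Big(\frac{t-x}T\Big)dx.$$
Then $R=\alpha(T)k_T$, and $K$ is even if $J$ is.

Put $T_\beta=\pi/\sqrt\beta$ for $\beta>0$ and $T_\beta=\infty$ otherwise. As $gR>0$, the condition $E_1=0$ requires $T<T_\beta$. For such $T$ define
\begin{equation}\label{mu}
\mu(T)=\max_{0\ne u\in H^1_0(0,T)}\frac{\int_0^Tk_Tu^2}{\int_0^T(u'^2-\beta u^2)},\qquad G(T)=\frac1{\alpha(T)\mu(T)}.
\end{equation}
Rescaling to $(0,1)$ shows that $G$ is continuous in $T$ and $\beta$. By lemma \ref{eig} and the variational principle, regular waves correspond bijectively to solutions of
\begin{equation}\label{scalar}
G(T)=g,\qquad 0<T<T_\beta .
\end{equation}
For $m=1$, (\ref{mu}) is a variational formula for the function whose existence is proved in \cite{k2}.

\section{The case of uniform coupling}\label{uni}

For $J\equiv1$ we have $k_T=2\pi/T$, and $G$ becomes
$$F(T)=\frac{\pi^2-\beta T^2}{2\pi T\alpha(T)},$$
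in agreement with \cite{k1}. We have $F(0^+)=\infty$. As $T\to T_\beta$, $F$ tends to $0$ if $\beta\ge0$ and to $\infty$ if $\beta<0$. In the latter case set
\begin{equation}\label{omega}
\Omega=\min_{T>0}F(T)>0.
\end{equation}

For general $J$, the function $Tk_T/2\pi$ lies between $\min J$ and $\max J$, so
\begin{equation}\label{comp}
F/\max J\le G\le F/\min J.
\end{equation}
Thus $G$ has the same limits as $F$ at both ends. This proves the existence claim in (I)(i), and also (II)(ii) with $g_m=\min G$. The next lemma gives (II)(i).

\begin{lemma}
If $T$ is the shortest interspike time of a rotating wave, regular or not, then $g\max J\ge F(T)$.
\end{lemma}

\begin{proof}
By (\ref{rj}), $r(z_j^+)\le\kappa/(2(1-\kappa e^{-T}))$. Since $(1-e^{-t})/t$ decreases, the mean of $r$ over every gap is at most $\alpha(T)/T$. So (\ref{input}) gives $R\le2\pi\alpha(T)\max J/T$. On the shortest interval, $E_j=0$ requires $\pi^2/T^2\le\beta+g\max R$, and the claim follows.
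\end{proof}

\section{The general case: oscillatory neurons}\label{osc}

Let $\beta\ge0$. Fix $T$, put $g=G(T)$, and let $u>0$ be the maximizer in (\ref{mu}). Define
$$f(t)=\beta+\frac{g\alpha(T)}TK\Big(\frac tT\Big),\qquad I_i(t)=\int_0^\infty x^{i-1}e^{-x}f(t-x)\,dx\quad(i=1,2).$$
Then $f>0$ and $u''+I_1u=0$, so $u$ is strictly concave. Let $t_*$ be its maximum point, normalize $u(t_*)=1$, and let $U$ be the $T$-periodic extension of $u^2$. Set
\begin{equation}\label{Q}
\mathcal Q=\int_0^T(2I_1-I_2)U=\int_0^TfV,\qquad V(\xi)=\int_0^\infty(2-x)e^{-x}U(\xi+x)\,dx .
\end{equation}

\begin{lemma}\label{mono}
If $\mathcal Q>0$ for every $T$ in an interval, then $G$ is strictly decreasing there.
\end{lemma}

\begin{proof}
Keep $g$ fixed, and evaluate the quadratic form of $d^2/dt^2+\beta+g\alpha(\sigma T)k_{\sigma T}$ on the function $u(t/\sigma)\in H^1_0(0,\sigma T)$. After multiplication by $\sigma$ the result is
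$$\sigma^2\int_0^T\Big[\beta+\frac{g\alpha(\sigma T)}T\int_0^\infty e^{-\sigma x}K\Big(\frac{t-x}T\Big)dx\Big]U\,dt-\int_0^Tu'^2 .$$
At $\sigma=1$ this vanishes and has derivative $\mathcal Q+\int_0^T(\beta+gT\alpha'(T)k_T)U>0$. Hence $G(\sigma T)<G(T)$ for $\sigma$ slightly above $1$. On a compact subinterval, $G$ can therefore attain its minimum only at the right endpoint.
\end{proof}

We shall use the decreasing function $\tau(t)=t/(e^t-1)$.

\begin{lemma}\label{short}
If $T\le2.6$, then $\mathcal Q>0$ for every kernel.
\end{lemma}

\begin{proof}
Put $x_0(T)=2-\tau(T)>1$. Summing over periods gives
$$(1-e^{-T})V(\xi)=\int_0^T(x_0-x)e^{-x}U(\xi+x)\,dx .$$
The mean of $x$ on $[0,T]$ with weight $x^2e^{-x}$ is
$$\bar x(T)=3-\frac{T^3}{2e^T-2-2T-T^2}.$$
Both $\bar x$ and $x_0$ increase with $T$, and
$$\bar x(1)<1,\qquad \bar x(2)<1.33<x_0(1),\qquad \bar x(2.6)<1.65<x_0(2).$$
So for $T\le2.6$ we have $\bar x<x_0$, and also $T<x_0+1$. The latter makes $(x_0-x)e^{-x}$ decreasing on $[0,T]$.

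Let $u^*$ be the increasing rearrangement of $u$ on $[0,T]$. Its inverse $y\mapsto|\{u<y\}|$ is convex, so $u^*$ is concave and $u^*(x)/x$ is nonincreasing. With $x_1=\min(x_0,T)$, the rearrangement inequality \cite{hlp} gives
$$(1-e^{-T})V(\xi)\ge\int_0^T(x_0-x)e^{-x}u^*(x)^2dx\ge\frac{u^*(x_1)^2}{x_1^2}\int_0^T(x_0-x)x^2e^{-x}dx>0 .$$
Now use (\ref{Q}).
\end{proof}

For long periods we need more than concavity. Let $a$, $b$ and $\omega$ be the means of $U$ with weight $e^{-t}$ over $[0,t_*]$, $[t_*,T]$ and $[0,T]$, respectively. Put
$$\ell=T-t_*,\qquad \nu=\frac{e^\ell-1}{e^T-1},\qquad \eta(t)=\frac{e^{-t}-e^{-t_*}}{1-e^{-t_*}},$$
so that $\omega=(1-\nu)a+\nu b$. Note that $e^tI_1$ increases, its derivative being $e^tf$.

\begin{lemma}\label{shape}
We have $a\le\frac8{15}$ and $\frac13\le b\le1$. For $0\le\xi\le t_*$,
$$\int_\xi^{t_*}e^{-t}U'\,dt\ge\omega\,\eta(\xi)^2 .$$
\end{lemma}

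\begin{proof}
On $[0,t_*]$ we have $u'(t)=\int_t^{t_*}e^{-x}(e^xI_1u)\,dx$, where $e^xI_1u$ increases. Hence $u'/\eta$ increases. Regard $u$ and $N(t)=\int_0^te^{-x}U'\,dx$ as functions of $1-\eta^2\in[0,1]$. Their derivatives are positive constant multiples of $e^tu'/\eta$ and $uu'/\eta$, so both functions are convex. Therefore
$$u\le1-\eta^2,\qquad N\le N(t_*)(1-\eta^2).$$
The first bound gives $a\le\int_0^1(1-\eta^2)^2d\eta=\frac8{15}$. The second gives the last claim, because
$$N(t_*)=e^{-t_*}+\int_0^{t_*}e^{-t}U\ge e^{-T}+(1-e^{-T})\omega\ge\omega .$$
Finally, $U(t_*+z)\ge(1-z/\ell)^2$ on $[0,\ell]$ by concavity. This decreasing function has mean $\frac13$, and a decreasing weight can only raise its mean.
\end{proof}

\begin{lemma}\label{long}
If $T\ge2.6$ and $J$ is even, then $\mathcal Q>0$.
\end{lemma}

\begin{proof}
Write $L=T/2\ge1.3$. We add to $\mathcal Q$ an identity of Rellich--Pohozaev type, used only where $u$ rises, and then pair each input time with its mirror image.

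\emph{Step 1: pairing.} Let $D=tU'-U$ on $[0,t_*]$ and $D=0$ elsewhere. On $[0,t_*]$,
$$I_1D=\big(u'(u-tu')\big)',$$
and $u'(u-tu')$ is nonnegative and vanishes at both ends. Integrating this directly, and then by parts against the decreasing function $1/(e^tI_1)$, gives
\begin{equation}\label{poh}
\int I_1D\,dt=0,\qquad \int e^{-t}D\,dt\ge0 .
\end{equation}
For $\xi\le T$ define
$$\Phi(\xi)=\int_{\max(\xi,0)}^Te^{\xi-t}\big[(2-t+\xi)U+D\big]dt .$$
By (\ref{poh}) and Fubini's theorem, $\mathcal Q=\int_{-\infty}^Tf\Phi$. Since $f$ is even and $T$-periodic,
$$\mathcal Q=\int_0^LfS,\qquad S(\xi)=\sum_{k\ge0}\big[\Phi(\xi-kT)+\Phi(T-\xi-kT)\big].$$
It suffices to show that $S>0$ on $[0,L]$.

\emph{Step 2: the range $t_*\le\xi\le L$.} Every argument of $\Phi$ in the sum is either at least $t_*$ or at most $0$. So $D$ contributes nonnegatively by (\ref{poh}), and $S(\xi)\ge V(\xi)+V(T-\xi)$. As $u\ge1-t/T$ on $[t_*,T]$, for $x\ge0$ we have
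$$U(\xi+x)+U(T-\xi+x)\ge\frac{(T-\xi-x)_+^2+(\xi-x)_+^2}{T^2}\ge2\Big(\frac12-\frac x{2.6}\Big)_+^2 .$$
Using this for $x\le2$, and $U\le1$ for $x\ge2$, we obtain
$$\frac{S(\xi)}2\ge\int_0^{1.3}(2-x)e^{-x}\frac{(1.3-x)^2}{6.76}\,dx-e^{-2}
=\frac{4.6e^{-1.3}-0.31}{6.76}-e^{-2}.$$
This exceeds $0.139-0.136>0$.

\emph{Step 3: a lower bound for $0\le\xi\le\min(t_*,L)$.} An integration by parts allows us to replace the bracket in the definition of $\Phi$ by
\begin{equation}\label{parts}
\xi U'\quad\text{for }t<t_*,\qquad U+(t-\xi)|U'|\quad\text{for }t>t_* .
\end{equation}
This holds for every argument of $\Phi$. Hence $\Phi\ge0$ on $[0,T]$, while for $\sigma\ge0$
$$\Phi(-\sigma)=e^{-\sigma}(B-\sigma w),\qquad w=(1-e^{-T})\omega,\qquad B=\int_{t_*}^Te^{-t}(U+t|U'|)\,dt .$$

If a $C^1$ function $\psi$ is nonincreasing on $[0,l]$ and $\psi(l)=0$, then $te^{-t}\ge\tau(l)(1-e^{-t})$ implies
\begin{equation}\label{tau}
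\int_0^lte^{-t}|\psi'|\,dt\ge\tau(l)\int_0^le^{-t}\psi\,dt .
\end{equation}
Put $p=1-e^{-\ell}$. Taking $\psi(t)=U(\max(t,t_*))$ and $l=T$ gives $B\ge e^{-t_*}bp+\tau(T)w$. Therefore
\begin{equation}\label{old}
\sum_{k\ge0}\Phi(-\sigma-kT)=e^{-\sigma}\frac{B-\tau(T)w-\sigma w}{1-e^{-T}}
\ge e^{-\sigma}\Big[\frac{e^{-t_*}bp}{1-e^{-T}}-\sigma\omega\Big].
\end{equation}

Now put $h=t_*-\xi\ge0$ and $\eta=\eta(\xi)$, and note that $\ell+h=T-\xi\ge L$. For $\psi(z)=U(t_*+z)$ we have $\int_0^\ell e^{-z}|\psi'|=1-bp$, and (\ref{tau}) gives $\int_0^\ell ze^{-z}|\psi'|\ge b\ell e^{-\ell}$. By (\ref{parts}) and lemma \ref{shape},
$$\Phi(\xi)\ge\xi e^\xi\omega\eta^2+e^{-h}\big[bp+b\ell e^{-\ell}+h(1-bp)\big].$$
Add (\ref{old}) for $\sigma=\xi$ and for $\sigma=T-\xi$, discard $\Phi(T-\xi)\ge0$, and use $e^{-\xi}+e^{\xi-T}\ge2e^{\xi-T}$. The result is
$$e^hS(\xi)\ge bp\coth L+b\ell e^{-\ell}+h(1-bp)-\omega(\ell+h)e^{-\ell}-\omega\xi e^{t_*}(e^{-2\xi}-\eta^2).$$
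Since $e^{-\xi}-\eta=e^{-t_*}(1-\eta)$,
$$e^{t_*}(e^{-2\xi}-\eta^2)=(1-\eta)(e^{-\xi}+\eta)\le e^{-\xi}+\eta(1-e^{-\xi})\le e^{-\xi}(2-e^{-h}).$$
With $\xi e^{-\xi}\le1/e$ and $\omega\le\omega_b:=\frac8{15}(1-\nu)+\nu b$, we arrive at $e^hS(\xi)\ge X(b)$, where
$$X(b)=bp\coth L+b\ell e^{-\ell}+h(1-bp)-\omega_b\Big[(\ell+h)e^{-\ell}+\frac{2-e^{-h}}e\Big].$$

\emph{Step 4: positivity of $X$.} As $X$ is affine, we need only check $b=\frac13$ and $b=1$. Concavity of $1-e^{-\ell}$ and the inequality $(1+y^2)/(1+y)\ge2\sqrt2-2$ for $y\geq 0$ give
\begin{equation}\label{coth}
p\coth L\ge\frac{1+e^{-2L}}{1+e^{-L}}\min(1,\ell/L)\ge0.82\min(1,\ell/L).
\end{equation}

For $b=\frac13$ we use $\omega_b\le\frac8{15}$ and $2-e^{-h}\le1+h$ to get
$$15X\ge5p\coth L-3\ell e^{-\ell}+(7+3p)h-\frac{8(1+h)}e\ge5p\coth L+4h-\frac{11}e .$$
Here $4h\ge4(L-\ell)_+\ge4.1(1-\ell/L)_+$. By (\ref{coth}), $15X\ge4.1-11/e>0$.

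For $b=1$ we have $1-\omega_1=\frac7{15}(1-\nu)$ and
$$X=p\coth L+(1-\omega_1)(\ell+h)(1-p)-\omega_1(2-e^{-h})/e .$$
Let $y=1-e^{-h}$. Since $\nu\le e^{-t_*}\le1-y$, the subtracted term is at most
$$\frac{(1-\frac7{15}y)(1+y)}e\le\frac{121}{105e}<0.43 .$$
If $\ell\ge L$, then $X>0$ by (\ref{coth}). If $\ell<L$, then $\nu\le1/(e^L+1)<\frac14$, so $(1-\omega_1)(\ell+h)\ge\frac7{20}\cdot1.3>0.45$. Hence $X\ge p+0.45(1-p)-0.43>0$.
\end{proof}

We next exclude irregular spacing at high velocity.

\begin{lemma}\label{rigid}
There is $\lambda_0=\lambda_0(J,m,c)>0$ such that every wave with $\beta\ge0$ and $\lambda<\lambda_0$ is regular. Moreover $\lambda\to0$ as $g\to\infty$, uniformly over all waves of winding number $m$.
\end{lemma}

\begin{proof}
Put $A=\alpha_1+\dots+\alpha_m$ and $q(z)=\lambda^2(\beta+gR(\lambda z))$. Sturm comparison on the longest and shortest gaps, and (\ref{R}), give
\begin{equation}\label{sturm}
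\min q\le m^2/4\le\max q,\qquad A\min J\le\lambda R\le A\max J .
\end{equation}
With (\ref{abound}) this bounds $g\lambda(1-e^{-2\pi\lambda})$, which proves the second claim.

Now let $\lambda\le1$, and let $C$ denote constants depending only on $J,m,c$. By (\ref{sturm}) and (\ref{abound}), $1/C\le q\le C$ and $\lambda\le CA$. Put $\Delta=\max d_j-\min d_j$. For all $i,j,k$, periodicity gives
$$|(z_i-z_{i-k})-(z_j-z_{j-k})|\le m\Delta,$$
so $|\alpha_i-\alpha_j|\le m\lambda\Delta\le CA\Delta$ by (\ref{rj}). The periodic function $\Gamma(z)=\int_0^\infty e^{-\lambda y}J(z-y)\,dy$ satisfies $|\Gamma'|=|J-\lambda\Gamma|\le\max J$, and
$$R(\lambda(z_i+z))=A\Gamma(0)+\sum_{k=0}^{m-1}\alpha_{i-k}\big[\Gamma(z+z_i-z_{i-k})-\Gamma(0)\big].$$
Replacing $i$ by $j$ changes this by at most $CA\Delta\le C\lambda\Delta\min R$. Thus
$$|q(z_i+z)-q(z_j+z)|\le C\lambda\Delta .$$
The gap $d_{i+1}$ is the point at which the Pr\"ufer angle, defined by $\psi'=\cos^2\psi+q(z_i+z)\sin^2\psi$ and $\psi(0)=0$, reaches $\pi$. Since $\psi'\ge1/C$, Gronwall's inequality on $[0,2\pi]$ gives $\Delta\le C\lambda\Delta$. For small $\lambda$ this forces $\Delta=0$.
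\end{proof}

\begin{proof}[Proof of theorem \ref{main}, (I)(i) and (I)(ii)]
By lemmas \ref{mono}, \ref{short} and \ref{long}, $G$ decreases strictly for $T\le2.6$, and on all of $(0,T_\beta)$ if $J$ is even. If $\beta\ge3/2$, then $T_\beta<2.6$. Together with (\ref{scalar}) and (\ref{comp}), this gives (i). For large $g$, lemma \ref{rigid} shows that every wave is regular with $T\le2.6$, which gives (ii).
\end{proof}

For the two counterexamples we take $m=1$, so that $K(y)=2\pi J(2\pi y)$. Let $K$ be the density modulo $1$ of a random variable $Y$. For any $u\in H^1_0(0,T)$, with $U$ the periodic extension of $u^2$,
\begin{equation}\label{W}
\int_0^Tk_Tu^2=\mathbb E\,W(TY),\qquad W(t)=\int_0^\infty e^{-x}U(t+x)\,dx .
\end{equation}
This defines $\mu$ even when $Y$ has no density. Note that $|W'|=|W-U|\le\max U$. Below, $Z$ is a standard normal variable.

\begin{proof}[Proof of theorem \ref{main}, (I)(iii)]
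Start with $\beta=0$. If $\int u'^2=1$ then $U\le T$, so replacing $Y$ by $Y'$ changes $\mu(T)$ by at most $T^2\,\mathbb E|Y-Y'|$.

For $Y=0$, test with the function equal to $t$ on $[0,2]$ and affine on $[2,T]$. This gives $\liminf_{T\to\infty}\mu(T)\ge1-3e^{-2}>\frac12$. Fix $T_1>2$ with $(1-e^{-T_1})\mu(T_1)>\frac12$. This inequality persists for the constant $Y=-1/T_2$ if $T_2>T_1$ is large enough.

For this $Y$ and $T=T_2$, the Cauchy--Schwarz inequality gives
\begin{align*}
(1-e^{-T})W(-1)&=\int_0^1e^{-x}u(T-1+x)^2dx+e^{-1}\int_0^{T-1}e^{-t}u^2dt\\
&\le\int_0^1(1-x)e^{-x}dx\int_{T-1}^Tu'^2+e^{-1}\int_0^{T-1}u'^2=e^{-1}\int_0^Tu'^2 .
\end{align*}
Hence $\mu(T_2)\le e^{-1}/(1-e^{-2})<\frac12$. The bounds on $\alpha$ now yield
$$G(T_1)<4/\kappa<G(T_2).$$
These inequalities survive adding a small multiple of $Z$ to $Y$, and then increasing $\beta$ slightly. Since $G$ runs from $\infty$ to $0$, equation (\ref{scalar}) has at least three solutions for $g=4/\kappa$.
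\end{proof}

\begin{question}
For $m\ge2$ and moderate $g$, we have proved uniqueness only among regular waves. If $\beta\ge0$ and $J$ is even and decreases with distance, is every wave regular?
\end{question}

\section{The general case: excitable neurons}\label{exc}

Let $\beta<0$. To construct bursts we confine the spikes to a short arc. The next lemma supplies the boundary condition for a fixed-point argument.

\begin{lemma}\label{peak}
Let $J$ be peaked, $m\ge2$, and $\delta>0$ sufficiently small. There is $\gamma>0$ such that, whenever $0=z_0\le\dots\le z_{m-1}=\delta$ and $\kappa^m/4\le\alpha_j\le\frac12$, the function $H$ in (\ref{R}) satisfies
$$\max_{[\delta,2\pi]}H\le\max H-\gamma .$$
\end{lemma}

\begin{proof}
Take $\delta<\delta_0/2$ so small that $\min_{|x|\le\delta}J>\max_{\delta_0/2\le|x|\le\pi}J$. Comparison with $H(0)$ shows that, modulo $2\pi$, every maximum point $z$ of $H$ lies within $\delta_0/2$ of one of $z_0,\dots,z_{m-1}$. It therefore lies within $\delta_0$ of all of them. If $z\ge\delta$ then $H'(z)<0$, and if $z\le0$ then $H'(z)>0$. So $z\in(0,\delta)$. Compactness of the set of parameters gives $\gamma$.
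\end{proof}

\begin{proof}[Proof of theorem \ref{main}, (II)(iii)]
We may assume that $\delta$ is as in lemma \ref{peak}. For $y$ in the simplex $\Sigma=\{y_j\ge0,\ y_1+\dots+y_m=1\}$, put
$$d_j=\delta y_j\quad(j<m),\qquad d_m=2\pi-\delta+\delta y_m .$$
Formulas (\ref{rj}) and (\ref{R}) remain meaningful and continuous when some gaps vanish. For $\lambda\ge1$, (\ref{abound}) gives $\kappa^m/4\le\alpha_j\le\frac12$, so $H_0\le H\le H_1$ with fixed positive constants. Write $\lambda=g\rho$, where
$$\rho\in[\rho_0,\rho_1]=\Big[\frac{H_0}{2|\beta|},\frac{2H_1}{|\beta|}\Big].$$
As $d_j\to0$ we have $E_j\to-\infty$. So $e^{E_j}$ extends continuously by $0$, and $E=\max_jE_j$ is finite and continuous on $\Sigma\times[\rho_0,\rho_1]$.

The functions $H$ are equicontinuous. Hence $gR(\lambda z)-H(z)/\rho\to0$ as $g\to\infty$, uniformly in $z,y,\rho$. We claim that, uniformly,
\begin{equation}\label{semi}
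E_m\le\beta+\rho^{-1}\max_{[z_{m-1},2\pi]}H+o(1),\qquad E=\beta+\rho^{-1}\max H+o(1).
\end{equation}
The upper bounds hold because $E_j$ is at most the maximum of $\beta+gR$ on its interval. For the lower bound on $E$, an arc of length $\varepsilon$ about a maximum point of $H$ contains a spike-free arc of length $\varepsilon/(m+1)$. Test with a sine on the corresponding time interval, and let first $g\to\infty$ and then $\varepsilon\to0$.

Fix $g$ large. By (\ref{semi}), $E>0$ at $\rho=\rho_0$ and $E<0$ at $\rho=\rho_1$. The continuous functions $\psi_j=e^E-e^{E_j}\ge0$ satisfy
\begin{equation}\label{face}
y_j=0\ \Longrightarrow\ \psi_j>0 .
\end{equation}
For $j<m$ this holds because $d_j=0$. For $j=m$ it follows from (\ref{semi}) and lemma \ref{peak}.

Let $\Pi$ be the nearest-point projection onto $[\rho_0,\rho_1]$. By Brouwer's theorem the map
$$(y,\rho)\longmapsto\Big(\frac{y+\psi}{1+\sum_i\psi_i},\ \Pi(\rho+E)\Big),$$
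whose first component is modelled on Nash's \cite{nash}, has a fixed point. There $\psi_j=y_j\sum_i\psi_i$ for all $j$. Some $\psi_j$ vanishes, and for that index $y_j>0$ by (\ref{face}). So all $\psi_i$ vanish, and (\ref{face}) makes all $y_i$ positive. The signs of $E$ exclude $\rho=\rho_0$ and $\rho=\rho_1$, so $E=0$.

Thus every $E_j$ is zero, and lemma \ref{eig} gives a wave with $z_{m-1}<\delta$ and $v=1/(g\rho)$. It is not regular, since $d_m>\pi$.
\end{proof}

Some hypothesis on $J$ is needed here: for constant $J$ the input is constant, and all waves are regular.

The last construction uses two effects. A narrow Gaussian excites slightly more than a point mass when the wave takes a suitable short time to cross it. Its contribution disappears when the crossing time is long. Gaussians of very different widths therefore make $G$ oscillate.

\begin{proof}[Proof of theorem \ref{main}, (II)(iv)]
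Write $\|u\|^2=\int(u'^2+|\beta|u^2)$ and
$$M=\max\Big\{\int_0^\infty e^{-t}u^2dt:\ u\in H^1_0(0,\infty),\ \|u\|=1\Big\}.$$
The functional is weakly continuous, so a maximizer $u_0$ exists. Its Euler--Lagrange equation gives $u_0\in H^2(0,\infty)$. Extend $u_0$ by zero, and put $W_0(t)=\int_0^\infty e^{-x}u_0(t+x)^2dx$. Then $W_0''=W_0-u_0^2-2u_0u_0'$ is bounded and continuous, and $W_0''(0)=W_0(0)=M$. By Taylor's formula we can fix $\sigma,\gamma>0$ with
$$\mathbb E\,W_0(\sigma Z)=(1+\gamma)M .$$

Choose positive $p_1,\dots,p_n$ with sum $1$ and $\gamma p_k>\sum_{i<k}p_i$ for all $k$. Let $Y$ have the mixture law which is that of $\varepsilon^{2i}Z$ with probability $p_i$. Put
$$T_k=\sigma\varepsilon^{-2k},\qquad T_k'=\varepsilon^{-2k-1},$$
and let $\varepsilon\to0$.

At $T=T_k$, use in (\ref{W}) cutoffs of $u_0$ that converge to it in $H^1$. Periodic extension only increases $W$, so $W\ge W_0-o(1)$ uniformly. Discarding the components $i<k$ gives
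$$\liminf\mu(T_k)\ge M\Big((1+\gamma)p_k+\sum_{i>k}p_i\Big)>M .$$

At $T=T_k'$, let $u$ be arbitrary with $\|u\|=1$. Then
$$\int_0^TW\le|\beta|^{-1},\qquad |W'|\le|\beta|^{-1/2},\qquad W(0)\le M/(1-e^{-T}).$$
For $i\le k$, the density of $T\varepsilon^{2i}Z$ modulo $T$ is at most $1/T+\varepsilon$, so this component contributes $o(1)$. For $i>k$, we have $\mathbb E\,W(T\varepsilon^{2i}Z)\le W(0)+\varepsilon|\beta|^{-1/2}$. Both bounds are uniform in $u$, so
$$\limsup\mu(T_k')\le M\sum_{i>k}p_i<M .$$

Put $g=2/(\kappa M)$. Since $\alpha(T)\to\kappa/2$ as $T\to\infty$, for small $\varepsilon$ we have
$$T_1<T_1'<\dots<T_n<T_n',\qquad G(T_k)<g<G(T_k').$$
Together with $G(0^+)=\infty$, this gives $2n$ solutions of (\ref{scalar}). The inequalities are strict, so the same holds for all nearby $g$.
\end{proof}

\begin{question}
Which of these waves are stable? Our arguments do not decide this; for the related eigenvalue problem on the line see \cite{rubin}. In particular, can a burst be stable, or can several of the $2n$ waves be stable at once?
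\end{question}

\end{document}
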